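\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture (Erd\H os--Szemer\'edi)}
\newtheorem*{thmES}{Theorem (Erd\H os--Szemer\'edi)}
\newtheorem*{thmC}{Theorem (Chang)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mdim}{\operatorname{mult.dim}}

\title[Simple sums and simple products]{The Erd\H os--Szemer\'edi problem\\ on simple sums and simple products:\\ a short proof with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

Let $g(k)$ be the least possible value of the number of subset sums plus the number of subset products of $k$ positive integers. Answering a question of Erd\H os and Szemer\'edi, Chang [C1] showed that $\ln g(k)$ has order of magnitude $(\ln k)^2/\ln\ln k$. Her proof rests on moment estimates for trigonometric polynomials and on the Pl\"unnecke--Ruzsa inequality. We replace these tools by two short inductions. The argument also raises the constant in the lower bound from $\frac18$ (Chang) and $\frac12$ (Ruzsa) to $1$, which is best possible. Thus
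\[
\ln g(k)=(1+o(1))\frac{(\ln k)^2}{\ln\ln k}.
\]

\section*{Introduction}

Let $A$ be a finite set of integers. Following [C1], we write
\begin{align}
A[1]&=\Big\{\sum_{a\in X}a \;\Big|\; X\subset A\Big\},\tag{0.1}\\
A\{1\}&=\Big\{\prod_{a\in X}a \;\Big|\; X\subset A\Big\}\tag{0.2}
\end{align}
for its sets of \emph{simple sums} and \emph{simple products}. The empty sum is $0$ and the empty product is $1$. Put
\begin{equation}
g(A)=|A[1]|+|A\{1\}|,\qquad g(k)=\min_{A\subset\N,\ |A|=k}g(A).\tag{0.3}
\end{equation}

The study of $g(k)$ began in [E-S], with a conjecture and an example.

\begin{conj}
As $k\to\infty$, $\ln g(k)/\ln k\to\infty$.
\end{conj}

\begin{thmES}
For some absolute constant $c$ and all large $k$,
\begin{equation}
g(k)<k^{c\frac{\ln k}{\ln\ln k}}.\tag{0.4}
\end{equation}
\end{thmES}

The conjecture was settled by the main result of [C1], Theorem 2 of that paper.

\begin{thmC}
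For every $\varepsilon>0$ and all large $k$,
\begin{equation}
k^{(\frac18-\varepsilon)\frac{\ln k}{\ln\ln k}}<g(k)<k^{(1+\varepsilon)\frac{\ln k}{\ln\ln k}}.\tag{0.5}
\end{equation}
\end{thmC}

Ruzsa refined the same method to replace $\frac18$ by $\frac12$ (see [C1, Remark 2.1]). Weaker superpolynomial bounds for sets of complex numbers were later obtained by Chang [C2] and Chipeniuk [Ch].

We keep Chang's division of the problem according to \emph{multiplicative dimension}, the affine dimension of the set of exponent vectors in the prime factorizations. A large set of small dimension has many simple sums. A set all of whose large subsets have large dimension has many simple products. Our first theorem is a precise form of the first assertion.

\begin{theorem}
Let $B\subset\N$ be a finite nonempty set of multiplicative dimension $d$. For every real $t\ge2$,
\begin{equation}
|B|\le t^{d}\,|B[1]|^{2/t}.\tag{0.6}
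\end{equation}
\end{theorem}

To prove it we cut $B$ in two, so that one part has smaller dimension and the other has at most half as many simple sums. This takes the place of all the harmonic analysis in [C1]. For the second assertion we count linearly independent sets of exponent vectors (Lemma 3). This takes the place of the Pl\"unnecke--Ruzsa inequality and the decomposition into blocks. Together the two steps give Chang's theorem in a sharp form.

\begin{theorem}
For every $k\ge8$,
\begin{equation}
g(k)>k^{\frac{\ln k}{\ln\ln k+2}-2}.\tag{0.7}
\end{equation}
Moreover, for every $\varepsilon>0$ and all large $k$,
\begin{equation}
k^{(1-\varepsilon)\frac{\ln k}{\ln\ln k}}<g(k)<k^{(1+\varepsilon)\frac{\ln k}{\ln\ln k}}.\tag{0.8}
\end{equation}
\end{theorem}

As far as we know, the constant $1$ in the lower bound is new.

\medskip
\emph{Remark} 2.1. The bounds (0.8) remain true if the minimum in (0.3) is taken over $A\subset\Z$. Indeed, a set $A$ of $k$ integers contains $\lfloor k/2\rfloor$ nonzero elements of one sign. Every simple sum or product of their absolute values is the absolute value of a simple sum or product of $A$. Hence $g(A)\ge g(\lfloor k/2\rfloor)$.

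\medskip
Several of the ideas below are borrowed. Separating the terms divisible by the lowest power of a prime is the basis of [C1, Proposition 6]. The closest relative of our proof of Theorem 1 is the work of Zhelezov and P\'alv\"olgyi [Z-P] on iterated sum and product sets. They split a set recursively by valuations and use induction on the resulting tree, but they bound sums through Chang's moment inequality. Selecting independent elements as long as half of $A$ is available comes from Ruzsa's refinement. Lemma 3 is an instance of the usual deletion--contraction argument, and we claim no novelty for it. For graphs it corresponds to the relation between forests and score vectors (see [S], [K-W]). The example for the upper bound is that of [E-S], as presented in [C1, \S3].

Section 1 contains the proof of Theorem 1. Section 2 gives the lower bounds in Theorem 2, and Section 3 the upper bound. The only outside result used is Chebyshev's estimate for the $J$th prime, which is needed for the upper bound alone.

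\medskip
\emph{Notation.} $\N$ is the set of positive integers, and $v_p(a)$ is the exponent of the prime $p$ in $a\in\N$. We write $x\sim y$ when $x/y\to1$.

\section{Proof of Theorem 1}

For $a\in\N$ let $\nu(a)=(v_p(a))_p$, regarded as a vector in the real vector space of sequences indexed by the primes. The map $\nu$ is injective, and $\nu(ab)=\nu(a)+\nu(b)$.

\medskip
\emph{Definition} ([C1]). For a finite nonempty set $B\subset\N$, the \emph{multiplicative dimension} $\mdim B$ is the dimension of the affine hull of $\nu(B)$.

\begin{proof}[Proof of Theorem 1]
We use induction on $|B|$, the case $|B|=1$ being clear. If $|B|\ge2$, choose a prime $p$ such that $v_p$ is not constant on $B$, and let $j$ be the least value of $v_p$ on $B$. Then $B$ is the disjoint union of the nonempty sets
\[
B_0=\{b\in B\mid v_p(b)=j\},\qquad B_1=\{b\in B\mid v_p(b)>j\}.
\]
The coordinate $v_p$ is constant on $\nu(B_0)$ but not on $\nu(B)$, so
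\begin{equation}
\mdim B_0\le d-1.\tag{1.1}
\end{equation}
Fix $b\in B_0$. Both $B_1[1]$ and $b+B_1[1]$ are subsets of $B[1]$. They are disjoint, since $p^{j+1}$ divides every element of the first and no element of the second. Therefore
\begin{equation}
|B_1[1]|\le\tfrac12|B[1]|.\tag{1.2}
\end{equation}
Trivially $|B_0[1]|\le|B[1]|$ and $\mdim B_1\le d$. The induction hypothesis, together with (1.1) and (1.2), now gives
\begin{align*}
|B|=|B_0|+|B_1|&\le t^{d-1}|B[1]|^{2/t}+t^{d}\big(\tfrac12|B[1]|\big)^{2/t}\\
&=\big(1/t+4^{-1/t}\big)\,t^{d}\,|B[1]|^{2/t}.
\end{align*}
The convex function $x+4^{-x}$ equals $1$ at $x=0$ and at $x=\frac12$. So it is at most $1$ at $x=1/t$, and (0.6) follows.
\end{proof}

\section{Simple products and the lower bound}

The map $\nu$ turns simple products into subset sums of vectors, which we count as follows.

\begin{lemma}
Let $x_1,\dots,x_n$ be vectors, not necessarily distinct, in a real vector space $V$. Call $I\subset\{1,\dots,n\}$ independent if the family $(x_i)_{i\in I}$ is linearly independent. Then $x_1,\dots,x_n$ have at least as many distinct subset sums as there are independent sets.
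\end{lemma}

\begin{proof}
We use induction on $n$, for all $V$ at once. For $n=0$ both numbers are $1$. If $x_n=0$, deleting it changes neither number, so assume $x_n\ne0$.

Let $S$ be the set of subset sums of $x_1,\dots,x_{n-1}$, and let $\pi:V\to V/\R x_n$ be the quotient map. Exactly $|\pi(S)|$ lines parallel to $x_n$ meet $S$. On each of them, take the point $s\in S$ furthest in the direction of $x_n$. Then $s+x_n$ lies on the same line and is not in $S$. Hence the number of subset sums of $x_1,\dots,x_n$ is
\begin{equation}
|S\cup(S+x_n)|\ge|S|+|\pi(S)|.\tag{2.1}
\end{equation}
By induction, $|S|$ is at least the number of independent sets not containing $n$. Also, $\pi(S)$ is the set of subset sums of $\pi(x_1),\dots,\pi(x_{n-1})$, and a set $I\subset\{1,\dots,n-1\}$ is independent for these vectors exactly when $I\cup\{n\}$ is independent for the original ones. So, again by induction, $|\pi(S)|$ is at least the number of independent sets containing $n$.
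\end{proof}

\begin{proof}[Proof of \textup{(0.7)}]
Let $A\subset\N$ with $|A|=k\ge8$, and put
\[
t=\ln k>2,\qquad m=\Big\lfloor\frac{\ln k}{\ln\ln k+2}\Big\rfloor.
\]
Then
\begin{equation}
e^{2m}t^m\le k\qquad\text{and}\qquad 2m\le t.\tag{2.2}
\end{equation}
It suffices to show that $g(A)\ge k^{m-1}$. We may therefore assume that $m\ge1$ and $|A[1]|\le k^m$, so that $|A[1]|^{2/t}\le e^{2m}$. By Theorem 1 and (2.2), every nonempty $B\subset A$ with $\mdim B\le m-1$ satisfies
\begin{equation}
|B|\le t^{m-1}e^{2m}\le k/t\le k/2.\tag{2.3}
\end{equation}
In other words, a subspace of dimension less than $m$ contains at most half of $\nu(A)$.

Choose $m$ vectors of $\nu(A)$ one at a time, each outside the linear span of the earlier ones. By (2.3) there are at least $k/2$ choices at every step. So $\nu(A)$ has at least $(k/2)^m/m!$ linearly independent subsets. Since $|A\{1\}|$ is the number of subset sums of $\nu(A)$, Lemma 3 and (2.2) give
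\[
|A\{1\}|\ge\frac{(k/2)^m}{m!}\ge\frac{k^m}{(2m)^m}\ge\frac{k^m}{t^m}\ge k^{m-1}.\qedhere
\]
\end{proof}

The lower bound in (0.8) is immediate from (0.7).

\section{The example}

It remains to check that the construction of Erd\H os and Szemer\'edi gives the upper bound in (0.8). Let $p_1<p_2<\cdots$ be the primes. We use Chebyshev's estimate [H-W, Theorem 9]: there is an absolute constant $C$ such that $p_J\le CJ\ln J$ for all $J\ge2$.

\begin{proposition}
As $k\to\infty$,
\begin{equation}
\ln g(k)\le(1+o(1))\frac{(\ln k)^2}{\ln\ln k}.\tag{3.1}
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the least positive integer with $J^J\ge k$. Then $(J-1)\ln(J-1)<\ln k\le J\ln J$, whence
\begin{equation}
J\ln J\sim\ln k\qquad\text{and}\qquad J\sim\frac{\ln k}{\ln\ln k}.\tag{3.2}
\end{equation}
Let $A$ consist of any $k$ of the $J^J$ numbers
\[
p_1^{j_1}\cdots p_J^{j_J},\qquad 0\le j_i<J.
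\]
In a simple product of $A$, each of the $J$ exponents is less than $kJ$. Hence
\begin{equation}
\ln|A\{1\}|\le J\ln(kJ)=(1+o(1))J\ln k.\tag{3.3}
\end{equation}
Every simple sum of $A$ is a nonnegative integer less than $k\,p_J^{J^2}$, and Chebyshev's estimate gives $\ln p_J\le(1+o(1))\ln J$. So by (3.2),
\begin{equation}
\ln|A[1]|\le\ln k+J^2\ln p_J\le(1+o(1))J\ln k.\tag{3.4}
\end{equation}
Now (3.1) follows from (3.2)--(3.4).
\end{proof}

This completes the proof of Theorem 2.

\end{document}
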